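\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{master}
\numberwithin{master}{section}
\theoremstyle{plain}
\newtheorem{theorem}[master]{Theorem}
\newtheorem{question}[master]{Question}
\newtheorem{lemma}[master]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[master]{Definition}
\newtheorem{claim}[master]{Claim}
\makeatletter
\let\c@equation\c@master
\makeatother
\renewcommand{\theequation}{\themaster}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{On reflections of star-convex bodies with rotationally invariant sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Zawalski proved that an origin-symmetric star-convex body in $\R^n$, $n\geq 4$, with $C^3$ boundary is a body of affine revolution as soon as all its central hyperplane sections are. We give a short proof by means of affine reflections, which treats all dimensions at once and needs only a $C^1$ boundary. After a change in one lemma, it also applies to convex bodies that are neither symmetric nor smooth. This answers a question of Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano.
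\end{abstract}

\maketitle

\section{Introduction}

Bodies of revolution entered the study of Banach's isometric conjecture through the work of G.~Bor, L.~Hern\'andez-Lamoneda, V.~Jim\'enez-Desantiago and L.~Montejano \cite{BHJM}. In the dimensions they considered, a topological argument forces every central hyperplane section of the unit ball to be a body of affine revolution. The remaining real cases of the conjecture have recently been treated by X.~Lu and K.~Yang \cite{LY} by another method, but the approach of \cite{BHJM} raised a problem of independent interest:

\begin{question}[{\cite[Remark~2.9]{BHJM} for $n\geq5$; \cite[Conjecture~4.5]{M}}]\label{qn}
Suppose that the origin is an interior point of a convex body $K\subset\R^n$, $n\geq4$, and that all central hyperplane sections of $K$ are bodies of affine revolution. Must $K$ be one as well?
\end{question}

\noindent For symmetric $K$ and $n\geq5$, one of the sections is an ellipsoid by \cite[Theorem~1.4]{BHJM}. M.~A.~Alfonseca and B.~Zawalski \cite{AZ} obtained a positive answer when the axes of the sections pass through the origin and their hyperplanes of revolution are all parallel to one hyperplane. Without any such alignment, the following theorem was proved by Zawalski \cite[Theorem~1.2]{Z} for boundaries of class $C^3$.

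\begin{theorem}\label{thm:main}
Let $n\geq4$, and let $K=-K$ be a star-convex body in $\R^n$ whose boundary is a submanifold of class $C^1$. If all central hyperplane sections of $K$ are of affine revolution, then so is $K$.
\end{theorem}

The proof in \cite{Z} studies the cubic form of $\partial K$. It uses Bertini's theorem for $n\geq5$, a topological obstruction for $n=4$, an analysis of bodies with several rotation groups, and the Maschke--Pick--Berwald theorem. We need none of these. Our starting point is that a planar body other than an ellipse has only finitely many affine reflections. By connectedness, all hyperplane sections containing such a planar section induce the same reflection on it. It follows that a direction which lies in the hyperplane of revolution of one non-ellipsoidal section is a direction of reflection for every section containing it. These reflections glue to reflections of $K$, which generate the required group.

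Symmetry and smoothness enter only two auxiliary lemmas. Replacing them gives a positive answer to Question~\ref{qn}, which to our knowledge is new.

\begin{theorem}\label{thm:convex}
Let $n\geq4$, and let $K\subset\R^n$ be a star-convex body with positive continuous radial function, for instance a convex body with the origin in its interior. If all central hyperplane sections of $K$ are of affine revolution, then so is $K$.
\end{theorem}

Several ingredients have precedents. For symmetric convex bodies, the uniqueness and continuity of the axis of a non-ellipsoidal section are in \cite[Lemmas~2.3, 2.7, 2.8]{BHJM}, and our Lemma~\ref{lem:meridian} is essentially \cite[Lemma~2.5]{BHJM}. Two sections are compared along their intersection, for $n\geq5$, in \cite[Lemma~2.6]{BHJM}. Rotations are composed from reflections of sections in \cite[\S3]{Z}, and the passage from $\mathrm O(n-2)$ to $\mathrm O(n-1)$ in our last step has a counterpart in \cite[\S4]{Z}. We prove everything we use, apart from textbook facts about orthogonal groups. The new steps are Lemma~\ref{lem:key} and its use in \S\ref{sec:proof}.

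\section{Definitions and basic concepts}

Lines, planes and hyperplanes are linear subspaces unless we call them affine. A \emph{body} is a non-empty compact set equal to the closure of its interior. A set is \emph{star-convex} if it contains the segment $[0,x]$ together with each of its points $x$.

In this section, $L$ is a compact set with non-empty interior in a real vector space $W$ of dimension $m\geq2$. A \emph{symmetry} of $L$ is an affine bijection of $W$ mapping $L$ onto itself. Symmetries preserve the centroid and the ellipsoid of inertia of $L$. They are therefore orthogonal maps for a Euclidean structure centered at the centroid, which we call \emph{adapted} to $L$. If $L=-L$, they are linear.

\begin{definition}
The set $L$ is \emph{of affine revolution} if its symmetry group contains a subgroup affinely conjugate to the standard $\mathrm O(m-1)\subset\mathrm O(m)$.
\end{definition}

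\begin{definition}
A \emph{reflection} of $W$ with \emph{direction} $u\neq0$ is an involution of the form $x\mapsto x-\lambda(x)u$, where $\lambda$ is an affine function with $\lambda(u)-\lambda(0)=2$. We denote by $D(L)$ the set consisting of $0$ and the directions of all reflections that preserve $L$.
\end{definition}

\begin{claim}\label{cl:basic}
In the adapted structure, the only reflection with direction $u$ that can preserve $L$ is the orthogonal reflection $s_u$ fixing the centroid. In particular, $D(L)$ is closed. Moreover:
\begin{enumerate}
\item[(i)] $L$ is of affine revolution if and only if $D(L)$ contains a hyperplane $E$, called a \emph{hyperplane of revolution}. Indeed, the reflections $s_u$, $u\in E\setminus\{0\}$, generate the group $\mathrm O(E)$ of isometries fixing the \emph{axis}, that is, the affine line through the centroid perpendicular to $E$.
\item[(ii)] A star-convex $L$ is an ellipsoid if and only if $D(L)=W$. Indeed, if $D(L)=W$, then $L$ is a union of concentric spheres, and star-convexity fills in the largest one. The converse is clear.
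\item[(iii)] If $m=2$ and $D(L)\neq W$, then $D(L)$ contains only finitely many lines. Indeed, a closed subgroup of $\mathrm O(2)$ with infinitely many reflections is all of $\mathrm O(2)$.\hfill$\square$
\end{enumerate}
\end{claim}

\begin{lemma}\label{lem:grow}
If $D(L)$ contains two different $k$-dimensional subspaces $E,E'$ with $E\cap E'\neq\{0\}$, then it contains a subspace of dimension $k+1$.
\end{lemma}

\begin{proof}
Note that $k\geq2$, and work in the adapted structure. Since $E'\cap E$ and $E'\cap E^\perp$ are proper subspaces of $E'$, some $v\in E'$ lies in neither. The function $\langle v,\cdot\rangle$ is not constant on any open subset of the unit sphere of $E$. Hence the angle between $v$ and $w$ is an irrational multiple of $\pi$ for a dense set of unit vectors $w\in E$. For each such $w$, the directions of the reflections in the group generated by $s_v$ and $s_w$ are dense in $\Span(v,w)$. As $D(L)$ is closed, it contains $E+\R v$.
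\end{proof}

\section{Sections of affine revolution}\label{sec:sections}

Let $K$ be as in Theorem~\ref{thm:main}. Its boundary may contain radial segments, so a section of $K$ may have lower-dimensional appendages. The first lemma allows us to discard them. If the radial function is positive and continuous, the lemma is obvious, and the set $K_W$ below is simply $K\cap W$.

\begin{lemma}\label{lem:thin}
The origin is an interior point of $K$, and $\partial K$ contains no non-empty relatively open subset of a plane.
\end{lemma}

\begin{proof}
A symmetry that fixes a $C^1$ boundary point must fix the outer unit normal there, taken in the adapted structure. Applying this to $x\mapsto-x$ gives $0\notin\partial K$.

Suppose that $N\subset\partial K$ is a non-empty open subset of a plane $\Pi$. After shrinking $N$, we can choose a hyperplane $H\supset\Pi$ transversal to $\partial K$ along $N$. Give $H$ the structure adapted to $L=K\cap H$, and let $E$ be a hyperplane of revolution of $L$. Pick a non-zero $w\in E\cap\Pi$ and a point $y\in N$ with $\langle y,w\rangle\neq0$. The outer normal $\nu$ of $L$ at $y$ is orthogonal to $\Pi$, hence to $w$ and $y$. It is also orthogonal to each non-zero $v\in E\cap y^\perp$, because $s_v$ fixes $y$. Thus $\nu\perp E$. Then $-s_\nu\in\mathrm O(E)$, so $s_\nu$ is a symmetry of $L=-L$. It fixes $y$ and reverses $\nu$, a contradiction.
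\end{proof}

For a subspace $W$ of dimension at least $2$, put
$$K_W=\overline{W\cap\Int K},\qquad D_W=D(K_W).$$
By Lemma~\ref{lem:thin}, $W\cap\partial K$ has empty interior in $W$, so $K_W$ is also the closure of the relative interior of $K\cap W$. Hence $K_W$ is a star-convex body in $W$, and it inherits all symmetries of $K\cap W$. Furthermore, for a reflection $\sigma$ of $W$,
\begin{equation}\label{eq:test}
\sigma(K_W)=K_W\iff\sigma(W\cap\Int K)\subset K.
\end{equation}
Indeed, if the relatively open set $\sigma(W\cap\Int K)$ lies in $K$, then it lies in $K_W$. Thus $\sigma(K_W)\subset K_W$, and equality holds because $\sigma$ is an involution.

We call $W$ \emph{elliptic} if $K_W$ is an ellipsoid, or equivalently if $D_W=W$. For every hyperplane $H$, the set $D_H$ contains a hyperplane of $H$ by hypothesis. Since $\dim H\geq3$, Lemma~\ref{lem:grow} shows that this hyperplane is \emph{unique when $H$ is not elliptic}. We then denote it by $E_H$.

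\begin{lemma}\label{lem:refl}
Reflections of sections can be restricted, passed to the limit and glued:
\begin{enumerate}
\item[(a)] If $W\subset W'$, then $D_{W'}\cap W\subset D_W$.
\item[(b)] If hyperplanes $H_k$ converge to $H$ and vectors $u_k\in D_{H_k}$ converge to $u$, then $u\in D_H$.
\item[(c)] If $u\in D_H$ for every hyperplane $H\ni u$, then $u\in D(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We only need to consider non-zero directions $u$.

(a) A reflection of $K_{W'}$ with direction $u\in W$ maps $W$ to itself. Its restriction preserves $K_W$ by \eqref{eq:test}.

(b) Let $\sigma_k(x)=x-\lambda_k(x)u_k$ be the reflection of $K_{H_k}$, and let $P_k$ be the standard orthogonal projection of $\R^n$ onto $H_k$. Since $K$ is bounded and contains a neighborhood of $0$, the affine functions $\lambda_k\circ P_k$ are uniformly bounded near $0$. A subsequence converges to an affine function $\lambda$, and $\sigma(x)=x-\lambda(x)u$ is a reflection of $H$. If $x\in H\cap\Int K$, then $P_kx\in\Int K$ for large $k$, so $\sigma(x)=\lim\sigma_k(P_kx)\in K$. Now apply \eqref{eq:test}.

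(c) Let $\sigma_H$ be the reflection of $K_H$ with direction $u$. For two hyperplanes $H,H'\ni u$, the maps $\sigma_H$ and $\sigma_{H'}$ restrict to reflections of $K_{H\cap H'}$ with the same direction, so they agree on $H\cap H'$. Hence all the $\sigma_H$ are restrictions of one map $\sigma(x)=x-\lambda(x)u$ of $\R^n$. Since $n\geq4$, any two points lie in a hyperplane containing $u$. So $\lambda$ is affine on every affine line, and therefore affine. Thus $\sigma$ is a reflection, and it preserves $K$ by \eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:meridian}
Every vector $u$ of a non-elliptic hyperplane $H$ lies in a non-elliptic plane $\Pi\subset H$.
\end{lemma}

\begin{proof}
As $K\cap H$ is origin-symmetric, there are linear coordinates $(y,t)\in\R^{n-2}\times\R$ on $H$ in which it is invariant under $G=\mathrm O(n-2)$ acting on $y$. Let $\Pi$ be a plane containing $u$ and the $t$-axis. The planes $g\Pi$, $g\in G$, cover $H$, and $K_{g\Pi}=gK_\Pi$. Thus $H\cap\Int K\subset GK_\Pi\subset K_H$, and $K_H=GK_\Pi$ by compactness. If $K_\Pi$ were an ellipse, its symmetries $(y,t)\mapsto(\pm y,\pm t)$ would force it to have the form $a|y|^2+bt^2\leq1$. The same inequality would then define $K_H$, and $H$ would be elliptic.
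\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
Let $\Pi$ be a non-elliptic plane. Then every hyperplane $H\supset\Pi$ is non-elliptic, and $E_H\cap\Pi$ is a line that does not depend on $H$.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:basic}(iii), $D_\Pi$ contains only finitely many lines $d_1,\dots,d_r$. By Lemma~\ref{lem:refl}(a), $D_H\cap\Pi\subset D_\Pi$. Hence $H$ is not elliptic, and $E_H\cap\Pi$, which has dimension at least $1$, is one of the $d_i$.

The hyperplanes containing $\Pi$ form a connected projective space, and it is partitioned into the sets $\mathcal H_i=\{H\supset\Pi: E_H\cap\Pi=d_i\}$. It suffices to show that each $\mathcal H_i$ is closed. Let $H_k\in\mathcal H_i$ converge to $H$. Along a subsequence, $E_{H_k}$ converges to a hyperplane $E$ of $H$ containing $d_i$. By Lemma~\ref{lem:refl}(b) we have $E\subset D_H$, so $E=E_H$ by uniqueness. Thus $H\in\mathcal H_i$.
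\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all hyperplanes are elliptic, then $D(K)=\R^n$ by Lemma~\ref{lem:refl}(c), and $K$ is an ellipsoid. Assume that this is not the case. We first show that
\begin{equation}\label{eq:extend}
E_{H_0}\subset D(K)\quad\text{for every non-elliptic hyperplane }H_0.
\end{equation}
Let $u\in E_{H_0}$ be non-zero. By Lemma~\ref{lem:refl}(c), it is enough to check that $u\in D_H$ for every hyperplane $H\ni u$. This is clear if $H$ is elliptic. Otherwise, Lemma~\ref{lem:meridian} gives non-elliptic planes $\Pi_0\subset H_0$ and $\Pi\subset H$, both containing $u$. Since $\dim(\Pi_0+\Pi)\leq3<n$, some hyperplane $H'$ contains both planes. Applying Lemma~\ref{lem:key} to $\Pi_0$ and then to $\Pi$, we get
$$u\in E_{H_0}\implies u\in E_{H'}\implies u\in E_H\subset D_H.$$
This proves \eqref{eq:extend}.

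Now take a non-elliptic plane $\Pi$, which exists by Lemma~\ref{lem:meridian}, and two different hyperplanes $H_1,H_2\supset\Pi$. By Lemma~\ref{lem:key}, the $(n-2)$-dimensional subspaces $E_{H_1}$ and $E_{H_2}$ share a line. They are different, because $E_{H_i}+\Pi=H_i$. Both lie in $D(K)$ by \eqref{eq:extend}, so $D(K)$ contains a hyperplane by Lemma~\ref{lem:grow}. By Claim~\ref{cl:basic}(i), $K$ is a body of affine revolution.
\end{proof}

\section{Bodies without a center of symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Here $0\in\Int K$ and each ray from the origin meets $\partial K$ exactly once. So the conclusion of Lemma~\ref{lem:thin} holds, and $K_W=K\cap W$. The only other use of symmetry or smoothness in \S\S\ref{sec:sections}--\ref{sec:proof} was the proof of Lemma~\ref{lem:meridian}, which we now replace.

Let $H$ be a hyperplane, $L=K\cap H$ and $u\in H$. Suppose that $L\cap\Pi$ is an ellipse for every plane $\Pi\subset H$ containing $u$. We must show that $L$ is an ellipsoid. Use the structure adapted to $L$. Let $E$ be a hyperplane of revolution, $z$ a linear form on $H$ with kernel $E$, and $r(x)$ the squared distance from $x$ to the axis. Whether $x$ belongs to $L$ depends only on $r(x)$ and $z(x)$. For small $|t|$, let $R(t)>0$ be the maximum of $r$ on $L\cap\{z=t\}$.

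Let $\Pi\subset H$ be a plane containing $u$ and not contained in $E$, and let the unit vector $w$ span $E\cap\Pi$. The signed distance $s$ from the mirror of $s_w$ and the form $z$ are affine coordinates on $\Pi$. In these coordinates $r-s^2$ is a polynomial in $z$. The ellipse $L\cap\Pi$ is invariant under $s\mapsto-s$, so it is given by $s^2\leq g(z)$ for a polynomial $g$. Both polynomials have degree at most $2$. Hence
$$L\cap\Pi=\{x\in\Pi: r(x)\leq f_\Pi(z(x))\}$$
for a polynomial $f_\Pi$ of degree at most $2$.

For small $|t|$, the affine line $\Pi\cap\{z=t\}$ meets $L$, and $f_\Pi(t)$ is the maximum of $r$ on the resulting chord. Since $r$ is unbounded on this line, it takes the value $R(t)$ at some point of it, and that point belongs to $L$. Therefore $f_\Pi=R$ near $0$, and the polynomial $f=f_\Pi$ does not depend on $\Pi$.

The planes under consideration cover $H\setminus E$, so $L$ and $Q=\{r\leq f(z)\}$ coincide outside $E$. We have $f(0)>0$, and $f(t)<0$ for large $|t|$ because $L$ is bounded. Thus $Q$ is an ellipsoid. Since $L$ and $Q$ are both closures of their interiors, $L=Q$.
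\end{proof}

\end{document}
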